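\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Long time behavior without convexity]{Long time behavior of pathwise (stochastic)\\ Hamilton-Jacobi equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long time behavior of periodic pathwise viscosity solutions of $du=H(Du)\cdot d\zeta$ when $H$ is not convex. In every dimension, and for every unbounded continuous scalar path, we prove convergence to constants under an arithmetic condition which holds for almost every value of $D^2H(0)$, whatever its signature. We also obtain an algebraic rate in terms of the range of the path, and convergence for any number of Brownian motions. In two dimensions we give a necessary and sufficient condition for convergence when the path is Brownian and $H$ is differentiable at the origin. Explicit polynomial examples show that this condition, which is exact for convex Hamiltonians, is not sufficient in the plane without noise, and is not sufficient for any path in dimension three or higher.
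\end{abstract}

\maketitle

\noindent{\bf AMS Class. Numbers:} 60H15, 35D40, 35B40, 35F21.

\section{Introduction}

\subsection*{The general setting and results}
We consider the pathwise (stochastic) viscosity solutions of
\begin{equation}\label{eq}
du=\sum_{i=1}^m H^i(Du)\cdot d\zeta^i \ \ \text{in} \ \ \T^d\times(0,\infty),\qquad u(\cdot,0)=u_0\in C(\T^d).
\end{equation}
Here $\T^d=\R^d/\Z^d$, the path $\zeta$ belongs to the space $C_0([0,\infty);\R^m)$ of continuous paths starting at $0$, and $H=(H^1,\dots,H^m)$ always satisfies
\begin{equation}\label{dc}
\text{each $H^i$ is the difference of two convex functions, \ and \ } H(0)=0.
\end{equation}
The first requirement is the one under which \eqref{eq} is well posed for all continuous paths, and it holds if $H\in C^2$. The second is a normalization. Our question is whether $u(\cdot,t)$ converges uniformly to a constant as $t\to\infty$.

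\smallskip
Lions and Souganidis \cite{LS3} proved that it does when $m=1$, $\zeta$ is unbounded, and $H$ is convex and positive away from the origin. They deduced this from a regularizing effect which rests on the Lax-Oleinik formula. Gassiat, Gess, Lions and Souganidis \cite{GGLS} proved almost sure convergence for Brownian paths, assuming that convergence is already known for deterministic equations built from the $H^i$. They also obtained rates when $d=1$.

\smallskip
There is an obvious necessary condition, namely that
\begin{equation}\label{nd}
\text{for each $k\in\Z^d\setminus\{0\}$, the map $s\mapsto H(sk)$ is not linear in any neighborhood of $0$.}
\end{equation}
Indeed, if $H(sk)=s\alpha$ for $|s|\le\ep$, then $\frac{\ep}{2\pi}\sin 2\pi(k\cdot x+\alpha\cdot\zeta(t))$ solves \eqref{eq}. For $\zeta(t)=t$, Panov showed that \eqref{nd} is also sufficient if $d=1$ \cite{P1} or if $H$ is convex \cite{P2}. Its analogue for scalar conservation laws is sufficient in all dimensions and for all fluxes; see Dafermos \cite{D} and Panov \cite{P3}. The general convergence theorems of Fathi \cite{F}, Barles and Souganidis \cite{BS} and Barles, Ishii and Mitake \cite{BIM} use convexity or a structural substitute for it. When $d\ge2$ and $H$ has a saddle at the origin, the Lax-Oleinik formula, the semiconvexity estimates and the link with scalar conservation laws are all lost.

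\smallskip
Our first result replaces convexity by arithmetic. A subspace $E\subset\R^d$ is \emph{rational} if it is spanned by integer vectors. We use either the nonresonance condition
\begin{equation}\label{nonres}
\text{if $E$ is rational, $\nu\in E$ and $D^2H^i(0)\nu\perp E$ for $i=1,\dots,m$, then $\nu=0$,}
\end{equation}
or the following condition, which allows $D^2H(0)$ to be degenerate:
\begin{equation}\label{tang}
\begin{cases}
\text{there is $r>0$ such that, for every rational $E$ and linear $\Lambda:E\to\R^m$, the set}\\
\{p\in E:\ |p|<r,\ H(p)=\Lambda p,\ D(H|_E)(p)=\Lambda\}\\
\text{has zero one-dimensional Hausdorff measure.}
\end{cases}
\end{equation}

We call $\zeta$ \emph{spreading} if there are times $t_n\to\infty$ and a basis $\beta_1,\dots,\beta_m$ of $\R^m$ such that, for each $i$ and each $\sigma>0$, there are $r_n\le t_n$ with
\begin{equation}\label{spread}
r_n\to\infty,\qquad \zeta(t_n)-\zeta(r_n)\to\sigma\beta_i\qquad\text{and}\qquad \sup_n\max_{[r_n,t_n]}|\zeta-\zeta(t_n)|<\infty .
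\end{equation}
Every unbounded scalar path is spreading, and so is almost every Brownian path in $\R^m$; see Lemma~\ref{paths}.

\begin{theorem}\label{main}
Let $d,m\ge1$. Assume that $H\in C^2$ satisfies \eqref{nonres} or \eqref{tang}, and that $\zeta$ is spreading. Then every solution of \eqref{eq} converges uniformly to a constant as $t\to\infty$.
\end{theorem}

Let $m=1$. Then \eqref{nonres} says that the quadratic form $D^2H(0)$ is nondegenerate on every rational subspace. This excludes only a countable union of algebraic hypersurfaces in the space of symmetric matrices, and there is no restriction on the signature. If $D^2H(0)$ has rational entries, \eqref{nonres} means that the form has no nonzero integer null vector. Hence it is necessary and sufficient for rational quadratic Hamiltonians. For example, all solutions converge to constants for $p_1^2+p_2^2-3p_3^2$, but not for $p_1^2+p_2^2-2p_3^2$. Condition \eqref{tang} includes all the $C^2$ Hamiltonians to which the convergence theorem of \cite{LS3} applies.

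\smallskip
The choice $\zeta(t)=t$ is allowed, so Theorem~\ref{main} also verifies the hypothesis of \cite[Theorem 2.1]{GGLS}. Thus, when $m=1$ and the path is Brownian, the convergence persists if one adds to \eqref{eq} a continuous degenerate elliptic term $F(Du,D^2u)\,dt$ with $F(0,0)=0$.

\smallskip
We turn to rates. For uniformly convex $H$, the decay estimate of \cite{LS3} involves the path only through its range. The same is true without convexity under a quantitative form of \eqref{nonres}. We say that $E$ has \emph{height} at most $N$ if it is spanned by integer vectors of length at most $N$, and we write $\pi_E$ for the orthogonal projection on $E$. A symmetric matrix $Q$ is \emph{Diophantine} if there are $c,\tau>0$ such that
\begin{equation}\label{dio}
|\pi_EQ\xi|\ge cN^{-\tau}|\xi|\quad\text{for all $N\ge1$, all $E$ of height at most $N$, and all $\xi\in E$.}
\end{equation}
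Almost every symmetric matrix is Diophantine; see section~\ref{sec:rate}.

\begin{theorem}\label{rate}
Let $m=1$ and $H\in C^3$, and assume that $Q=D^2H(0)$ satisfies \eqref{dio}. There exist $\gamma=\gamma(d,\tau)>0$ and, for each $L\ge1$, a constant $C=C(H,L)$ such that, for every $L$-Lipschitz $u_0$, every $\zeta\in C_0([0,\infty);\R)$ and all $t>0$,
\begin{equation}\label{rateeq}
\osc u(\cdot,t)\le C\Big(\max_{[0,t]}\zeta-\min_{[0,t]}\zeta\Big)^{-\gamma}.
\end{equation}
\end{theorem}

Our exponent is not meant to be sharp, but some Diophantine assumption is needed. If $H(p)=\frac12Qp\cdot p$ and $k\in\Z^d\setminus\{0\}$, the solution starting from $(2\pi|k|)^{-1}\sin(2\pi k\cdot x)$ stays smooth in $x$, and keeps its oscillation, as long as $2\pi|Qk\cdot k||\zeta|<|k|$. Therefore \eqref{rateeq} forces $|Qk\cdot k|\ge c|k|^{1-1/\gamma}$.

\smallskip
It remains to decide whether the necessary condition \eqref{nd} is sufficient by itself. The answer depends on both the dimension and the path. In the plane, Brownian noise makes it sufficient.

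\begin{theorem}\label{plane}
Let $d=2$ and let $\zeta$ be a Brownian motion in $\R^m$. Assume \eqref{dc} and that $H$ is differentiable at $0$. If \eqref{nd} holds then, almost surely, all solutions of \eqref{eq} converge uniformly to constants. If \eqref{nd} fails then, for every path, some solution does not.
\end{theorem}

Neither the noise nor the restriction on the dimension can be removed. To see this, set
\[
G_i(p):=p_i+\frac12\sum_{j\ne i}p_j^2 .
\]

\begin{theorem}\label{counter}
Let $m=1$. The following polynomials are not affine on any segment and, in particular, satisfy \eqref{nd}.

(i)~If $d\ge3$ and $H=G_1G_2G_3$, there are $u_0\in C^\infty(\T^d)$ and $x_0,x_1\in\T^d$ such that $u(x_0,t)=0$ and $u(x_1,t)=1/200$ for every continuous path and all $t\ge0$.

(ii)~If $d=2$ and $H=(G_1G_2)^2$, each of the equations $u_t=H(Du)$ and $u_t=-H(Du)$ has a nonconstant, periodic, time independent viscosity solution.
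\end{theorem}

In contrast with scalar conservation laws, genuine nonlinearity therefore does not imply decay. For the Hamiltonian in (ii), both deterministic equations have solutions which do not decay, so the criterion of \cite{GGLS} does not apply. Nevertheless, by Theorem~\ref{plane}, a single Brownian motion drives every solution to a constant. We do not know whether Theorem~\ref{plane} holds without differentiability at the origin, and for general $H$ in dimension $d\ge3$ we do not have a condition that is both necessary and sufficient.

\smallskip
We describe next the idea behind Theorems~\ref{main} and~\ref{rate}. For $a\ge0$, the quantity
\begin{equation}\label{mu}
\mu(a,t):=\max_{x,y\in\R^d}\big[u(x,t)-u(y,t)-a|x-y|\big]
\end{equation}
is nonincreasing in $t$, and hence nearly constant for large times. We show that, on a time interval where it is nearly constant, both points of a maximizing pair lie, up to a small error, on classical characteristics with gradient $a(x-y)/|x-y|$. This holds for any $H\in C^2$ and however rough the path is. A solution which does not flatten thus carries a continuum of very long characteristics, indexed by $a$. Two of them that start close to each other separate along a linear flow on the torus, and the maximality in \eqref{mu} keeps this flow out of a ball. Kronecker's theorem then yields a resonance.

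Two-point functions like \eqref{mu} are a standard tool in regularity theory; see Ishii and Lions \cite{IL}. The characteristics they produce here take the place that minimizing orbits have in the convex theory of Mather \cite{M} and Fathi \cite{F}.

\subsection*{Organization of the paper}
Section~\ref{sec:path} collects what we need about pathwise solutions. In section~\ref{sec:char} we construct the characteristics. Theorem~\ref{main} is proved in section~\ref{sec:long}, Theorem~\ref{rate} in section~\ref{sec:rate}, Theorem~\ref{plane} in section~\ref{sec:plane}, and Theorem~\ref{counter} in section~\ref{sec:ex}.

\section{Pathwise viscosity solutions}\label{sec:path}

Functions on $\T^d$ are identified with periodic functions on $\R^d$, and $\|x\|:=\dist(x,\Z^d)$. For $s\in\R^m$ we write
\[
H_s:=s\cdot H\qquad\text{and}\qquad \ell_s(p):=p\cdot DH_s(p)-H_s(p).
\]

For piecewise $C^1$ paths, \eqref{eq} is understood in the Crandall-Lions sense \cite{CIL}. The general case is covered by the following result of Lions and Souganidis; see \cite{LS1,LS2,S}.

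\begin{theorem}\label{wp}
Assume \eqref{dc}. For every $T>0$, the solution map $(u_0,\zeta)\mapsto u$ has a unique continuous extension from piecewise $C^1$ paths to a map $C(\T^d)\times C_0([0,T];\R^m)\to C(\T^d\times[0,T])$. The extension is the pathwise viscosity solution.
\end{theorem}

The usual properties pass to the limit. The solution operator has the flow property, preserves order, and commutes with translations and with the addition of constants. In particular, it is a contraction in the uniform norm.

Since $H(0)=0$, $\max u(\cdot,t)$ is nonincreasing and $\min u(\cdot,t)$ is nondecreasing. Hence $u$ converges to a constant if and only if $\osc u(\cdot,t)\to0$, and the initial data for which this happens form a closed set. For each $z$, the map $t\mapsto\max_x[u(x+z,t)-u(x,t)]$ is nonincreasing. Therefore moduli of continuity are preserved and $\mu(a,\cdot)$ is nonincreasing. By periodicity,
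\begin{equation}\label{mod}
u(x,t)-u(y,t)\le\mu(a,t)+a\|x-y\| .
\end{equation}
Finally, $-u(-x,t)$ is a solution for the path $-\zeta$, and \eqref{eq} does not change if $(H,\zeta)$ is replaced by $(-H,-\zeta)$.

\smallskip
We use the doubling of variables in the following form.

\begin{lemma}\label{doubling}
Let $\tilde u$ and $u$ be periodic solutions for the same path and for Hamiltonians $\tilde H$ and $H$ satisfying \eqref{dc}. Let $O\subset\R^m$ be open, with $\zeta(t)-\zeta(t_1)\in O$ for $t\in[t_0,t_1]$. Assume that $\Psi\in C^1(\R^d\times\R^d\times O)$ tends to $\infty$ as $|x|+|y|\to\infty$, uniformly in $\sigma\in O$, and that
\[
D_\sigma\Psi=\tilde H(D_x\Psi)-H(-D_y\Psi).
\]
Then $t\mapsto\max_{x,y}[\tilde u(x,t)-u(y,t)-\Psi(x,y,\zeta(t)-\zeta(t_1))]$ is nonincreasing in $[t_0,t_1]$.
\end{lemma}

\begin{proof}
If $\zeta\in C^1$, then $\tilde u(x,t)-u(y,t)$ is a viscosity subsolution of
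\[
w_t=[\tilde H(D_xw)-H(-D_yw)]\cdot\dot\zeta,
\]
and $\Psi(x,y,\zeta(t)-\zeta(t_1))$ is a classical solution. The maximum of their difference is thus a continuous viscosity subsolution of $f'\le0$. The general case follows from Theorem~\ref{wp}.
\end{proof}

\begin{lemma}\label{paths}
Every unbounded $\zeta\in C_0([0,\infty);\R)$ is spreading. A Brownian motion in $\R^m$ is almost surely spreading.
\end{lemma}

\begin{proof}
In the first case suppose, for instance, that $\sup\zeta=\infty$. Take $\beta_1=1$, let $t_n$ be the first time at which $\zeta=n$ and, for $n>\sigma$, let $r_n$ be the last time before $t_n$ at which $\zeta=n-\sigma$.

In the second case, fix $\varphi\in C_0([0,\infty);\R^m)$ whose image contains the positive coordinate half-axes. For fixed $n$, the events
\[
\big\{|\zeta(t)-\zeta(t-r)-\varphi(r)|\le1/n\ \text{ for all } r\in[0,n]\big\},\qquad t=2n,3n,\dots,
\]
are independent and have the same positive probability. Almost surely one of them occurs, say for $t=t_n$. If $\varphi(r)=\sigma e_i$, then $r_n=t_n-r$, for large $n$, satisfies \eqref{spread} with $\beta_i=e_i$.
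\end{proof}

\section{Characteristics through extremal pairs}\label{sec:char}

In this section $H\in C^2$ and $u_0$ is $L$-Lipschitz, with $L\ge1$. The letter $C$ denotes constants which depend only on $H$ and $L$. We fix $t_0\le t_1$ and $R\ge1$ such that
\[
|\zeta(t)-\zeta(t_1)|\le R\ \ \text{for} \ \ t\in[t_0,t_1],\qquad\text{and we set}\qquad s:=\zeta(t_1)-\zeta(t_0).
\]
A triple $(a,x,y)$ is called \emph{$\delta$-extremal} on $[t_0,t_1]$ if $x\ne y$, $0\le a\le\min(1,|x-y|)$ and
\begin{equation}\label{extremal}
\mu(a,t_0)\le u(x,t_1)-u(y,t_1)-a|x-y|+\delta .
\end{equation}
Its \emph{slope} is $p:=a(x-y)/|x-y|$.

\smallskip
Along a classical characteristic with gradient $p$ which ends at $(w,t_1)$, one has
\[
u(w+DH_s(p),t_0)=u(w,t_1)+\ell_s(p).
\]
The next result is an approximate version of this identity.

\begin{proposition}\label{char}
There is $\delta_R\in(0,1)$, depending only on $H$, $L$ and $R$, such that, if $0<\delta\le\delta_R$ and $(a,\bar x,\bar y)$ is $\delta$-extremal with slope $p$, then
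\begin{equation}\label{chareq}
|u(w+DH_s(p),t_0)-u(w,t_1)-\ell_s(p)|\le CR^2\sqrt\delta\qquad\text{for } w=\bar x \text{ and } w=\bar y.
\end{equation}
If $H\in C^3$, one may take $\delta_R=1/(CR^2)$.
\end{proposition}

\begin{proof}
It suffices to treat $w=\bar x$. The other case follows by applying this one to the solution $-u(-x,t)$, the path $-\zeta$ and the triple $(a,-\bar y,-\bar x)$.

\smallskip
Let $\kappa=\pm\sqrt\delta$, with $\delta_R$ so small that $L|\kappa|\le1/2$. The function $\tilde u=(1+\kappa)u$ is a solution for the Hamiltonian $\tilde H=(1+\kappa)H(\cdot/(1+\kappa))$. To compare $\tilde u$ with $u$, we build a solution of the doubled equation from a Hopf-type formula, a device we borrow from the well-posedness theory in \cite{LS2,S}. On
\[
\mathcal D:=\{(q,e)\in\R^d\times\R^d:\ |q|\le1,\ |e|\le L|\kappa|\}
\]
define
\[
G(q,e):=\tilde H(q+e)-H(q)\qquad\text{and}\qquad\Theta(q,e):=\tfrac14|q-p|^2+C_0R^2|e|^2 .
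\]
The derivatives $D^2_{qe}G$ and $D^2_{ee}G$ are bounded by $C$. Moreover,
\[
D^2_{qq}G=\frac1{1+\kappa}D^2H\Big(\frac{q+e}{1+\kappa}\Big)-D^2H(q)
\]
tends to $0$ uniformly on $\mathcal D$ as $\kappa\to0$, and is $O(|\kappa|)$ if $H\in C^3$. We choose $\delta_R$ so that $|D^2_{qq}(\sigma\cdot G)|\le1/4$ for $|\sigma|\le2R$. For such $\sigma$, the second derivative of $\Theta-\sigma\cdot G$ in a direction $(q',e')$ is at least
\[
\tfrac14|q'|^2-CR|q'||e'|+(2C_0R^2-CR)|e'|^2 .
\]
Hence $\Theta-\sigma\cdot G$ is strictly convex on $\mathcal D$, if $C_0$ is large enough in terms of $H$ and $L$.

\smallskip
With $\bar z=\bar x-\bar y$ and $|\sigma|<2R$, let
\[
\Psi(x,y,\sigma):=\max_{(q,e)\in\mathcal D}\big[q\cdot(x-y-\bar z)+e\cdot(x-\bar x)-\Theta(q,e)+\sigma\cdot G(q,e)\big].
\]
The maximizer is unique. Therefore $\Psi\in C^1$ and, in terms of this maximizer,
\[
D_x\Psi=q+e,\qquad D_y\Psi=-q\qquad\text{and}\qquad D_\sigma\Psi=G(q,e).
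\]
Moreover, $\Psi-|x-y-\bar z|-L|\kappa||x-\bar x|$ is bounded and $\Psi(\bar x,\bar y,0)=0$. By Lemma~\ref{doubling}, there are $x,y$ such that
\begin{equation}\label{c1}
(1+\kappa)u(\bar x,t_1)-u(\bar y,t_1)\le(1+\kappa)u(x,t_0)-u(y,t_0)-\Psi(x,y,-s).
\end{equation}

We bound $\Psi(x,y,-s)$ from below using a particular point of $\mathcal D$. Set $V=DH_s(p)$, and choose $q$ and $e$ with $|q|=a$, $|e|=L|\kappa|$,
\[
q\cdot(x-y)=a|x-y|\qquad\text{and}\qquad e\cdot(x-\bar x-V)=L|\kappa||x-\bar x-V| .
\]
If $a>0$, then $(q-p)\cdot\bar z=-\frac{|\bar z|}{2a}|q-p|^2$, while $q=p=0$ if $a=0$. Since $a\le|\bar z|$, in both cases
\[
a|x-y|-a|\bar z|\le q\cdot(x-y-\bar z)-\tfrac12|q-p|^2 .
\]
Together with \eqref{extremal}, this gives
\begin{equation}\label{c2}
u(x,t_0)-u(y,t_0)\le u(\bar x,t_1)-u(\bar y,t_1)+\delta+q\cdot(x-y-\bar z)-\tfrac12|q-p|^2 .
\end{equation}
From \eqref{c1}, \eqref{c2} and the definition of $\Psi$ we find
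\begin{equation}\label{c3}
\kappa u(\bar x,t_1)\le\kappa u(x,t_0)+\delta-\tfrac14|q-p|^2-e\cdot(x-\bar x)+C_0R^2|e|^2+s\cdot G(q,e).
\end{equation}
Taylor's formula yields
\begin{align*}
s\cdot G(q,e)&\le e\cdot DH_s(q)-\kappa\ell_s(q)+CR\kappa^2\\
&\le e\cdot V-\kappa\ell_s(p)+CR|\kappa||q-p|+CR\kappa^2\\
&\le e\cdot V-\kappa\ell_s(p)+\tfrac14|q-p|^2+CR^2\kappa^2 .
\end{align*}
The Lipschitz bound and the choice of $e$ give
\[
\kappa u(x,t_0)-e\cdot(x-\bar x-V)\le\kappa u(\bar x+V,t_0).
\]
Thus \eqref{c3} implies
\[
\kappa\big[u(\bar x,t_1)-u(\bar x+V,t_0)+\ell_s(p)\big]\le CR^2\delta ,
\]
and \eqref{chareq} follows by using both signs of $\kappa$.
\end{proof}

We now compare the characteristics of two extremal triples.

\begin{proposition}\label{two}
Let $0<\delta\le\delta_R$, and let $(a,x,y)$ and $(a',x',y')$ be $\delta$-extremal, with slopes $p$ and $p'$. Then
\begin{equation}\label{ell}
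|\ell_s(p)|\le\osc u_0+CR^2\sqrt\delta
\end{equation}
and, with $z=x-y$,
\begin{equation}\label{avoid}
a\|z+DH_s(p)-DH_s(p')\|\ge a|z|-(a+a')|y-y'|-|\ell_s(p)|-|\ell_s(p')|-CR^2\sqrt\delta .
\end{equation}
\end{proposition}

\begin{proof}
Since $\min u_0\le u\le\max u_0$, \eqref{ell} is a consequence of \eqref{chareq}.

Let $V=DH_s(p)$ and $V'=DH_s(p')$. By \eqref{mod} and \eqref{extremal},
\[
u(x+V,t_0)-u(y'+V',t_0)\le u(x,t_1)-u(y,t_1)-a|z|+\delta+a\|z+V-V'\|+a|y-y'| .
\]
By \eqref{chareq}, the left side is at least
\[
u(x,t_1)-u(y',t_1)-|\ell_s(p)|-|\ell_s(p')|-CR^2\sqrt\delta .
\]
Finally, $u(x',t_1)-u(y,t_1)-a'|x'-y|\le\mu(a',t_1)\le\mu(a',t_0)$. Hence \eqref{extremal} for the second triple gives
\[
u(y',t_1)-u(y,t_1)\le a'|y-y'|+\delta .
\]
Combining the three estimates proves \eqref{avoid}.
\end{proof}

\section{The long time behavior}\label{sec:long}

Inequality \eqref{avoid} says that a linear flow on $\T^d$ starting at $z$ cannot get much closer to the origin than $z$ is. We first show that this forces a resonance. For $\xi\in\R^d$ and $N,\lambda>0$, let
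\[
F(\xi,N,\lambda):=\operatorname{span}\{k\in\Z^d:\ |k|\le N,\ |k\cdot\xi|\le\lambda\}.
\]
The next lemma is a quantitative form of Kronecker's theorem, and its proof is the classical Fourier argument.

\begin{lemma}\label{kron}
Let $N$ be large in terms of $d$, $\lambda>0$ and $\eta\ge0$. If $\|z+\sigma\xi\|\ge|z|-\eta$ for all $\sigma\in[0,N^{2d}/\lambda]$, then
\[
\dist(z,F(\xi,N,\lambda))^2\le2|z|\,(\eta+2N^{-1/2}).
\]
\end{lemma}

\begin{proof}
Write $F=F(\xi,N,\lambda)$, $w=\pi_Fz-z$, $\rho=N^{-1/2}$ and $S=N^d/\lambda$. Fix a smooth even function $g$, supported in the open unit ball, with $0\le\hat g\le\hat g(0)=1$. By Poisson summation, $f(x)=\sum_{k\in\Z^d}\hat g(\rho k)e^{2\pi ik\cdot x}$ vanishes where $\|x\|\ge\rho$. We have
\[
\int_{-1}^1(1-|r|)f(rS\xi-w)\,dr=\sum_{k\in\Z^d}\hat g(\rho k)\,e^{-2\pi ik\cdot w}\Big(\frac{\sin(\pi Sk\cdot\xi)}{\pi Sk\cdot\xi}\Big)^2 .
\]
Since $w\perp F$, the terms with $k\in F$ are nonnegative, and the one with $k=0$ equals $1$. The terms with $k\notin F$ and $|k|\le N$ have $|k\cdot\xi|>\lambda$, so they contribute at most $(2N+1)^dN^{-2d}$ in absolute value. The terms with $|k|>N$ contribute at most
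\[
C\sum_{|k|>N}(\rho|k|)^{-2d-2}\le C/N.
\]
For large $N$ the integral is therefore positive, and there is $\sigma_1\in[-S,S]$ with $\|\sigma_1\xi-w\|\le\rho$.

By Dirichlet's pigeonhole argument, there is an integer $j\in[1,CN^{d/2}]$ with $\|jS\xi\|\le\rho$. For large $N$, $\sigma=\sigma_1+jS$ lies in $[0,N^{2d}/\lambda]$, and so
\[
|z|-\eta\le\|z+\sigma\xi\|\le|z+w|+2\rho=|\pi_Fz|+2\rho .
\]
The claim follows from $\dist(z,F)^2=|z|^2-|\pi_Fz|^2\le2|z|(|z|-|\pi_Fz|)$.
\end{proof}

Let $E(z)$ be the smallest rational subspace containing $z$.

\begin{lemma}\label{kron2}
For each $z\in\R^d$ there is $\eta(z)>0$ such that, if $\|z+\sigma\xi\|\ge|z|-\eta(z)$ for all $\sigma\ge0$, then $\xi\perp E(z)$.
\end{lemma}

\begin{proof}
Otherwise there are $\xi_n\not\perp E(z)$ with $\|z+\sigma\xi_n\|\ge|z|-1/n$ for all $\sigma\ge0$. Along a diagonal subsequence, each $k\in\Z^d$ is orthogonal either to all but finitely many $\xi_n$ or to only finitely many. Let $F$ be the span of the integer vectors of the first kind. Then $\xi_n\perp F$ for large $n$.

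Fix a large $N$. For large $n$, and for $\lambda$ small depending on $n$, we have $F(\xi_n,N,\lambda)\subset F$. Lemma~\ref{kron} gives $\dist(z,F)^2\le4|z|N^{-1/2}$. Since $N$ is arbitrary, $z\in F$. Thus $E(z)\subset F$, which is a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{main}]
By density we may assume that $u_0$ is $L$-Lipschitz, with $L\ge1$. Suppose that $\omega:=\lim_{t\to\infty}\osc u(\cdot,t)>0$. Passing to a subsequence of the times in \eqref{spread}, we may assume that $u(\cdot,t_n)\to v$ uniformly. By monotonicity,
\[
\lim_{t\to\infty}\mu(a,t)=\max_{x,y}\big[v(x)-v(y)-a|x-y|\big].
\]

For $0<a\le a_0:=\min(1,\omega/(2L\sqrt d))$, choose a maximizer $(x_a,y_a)$ with $y_a\in[0,1]^d$, and let $z_a=x_a-y_a$. Periodicity gives $|z_a|\le\sqrt d$. Moreover, $L|z_a|\ge\omega-a\sqrt d$, so that
\[
|z_a|\ge\frac{\omega}{2L}\ge a.
\]
Choose $a_j\to0$, $j\ge1$, such that $(x_{a_j},y_{a_j})$ converges to some $(x_0,y_0)$. This pair is a maximizer for $a=0$, and $z_0:=x_0-y_0\ne0$. For $a\in[0,a_0]$, let $p_a=az_a/|z_a|$.

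\smallskip
Fix $i$ and $\sigma>0$. The intervals $[r_n,t_n]$ of \eqref{spread} satisfy the assumption of section~\ref{sec:char} with an $R$ independent of $n$. Since $r_n\to\infty$, for any fixed $a$ and $\delta>0$ the triple $(a,x_a,y_a)$ is $\delta$-extremal on $[r_n,t_n]$ for large $n$. We let $n\to\infty$ and then $\delta\to0$ in Proposition~\ref{two}.

From \eqref{ell} we get $\sigma|\ell_{\beta_i}(p_a)|\le\osc u_0$ for all $\sigma>0$. Since the $\beta_i$ form a basis,
\begin{equation}\label{l1}
\ell_s(p_a)=0\qquad\text{for all } s\in\R^m \text{ and } a\in[0,a_0].
\end{equation}
Then \eqref{avoid} gives, for all $i$, $\sigma\ge0$, $a\in(0,a_0]$ and $a'\in[0,a_0]$,
\begin{equation}\label{l2}
\big\|z_a+\sigma\big(DH_{\beta_i}(p_a)-DH_{\beta_i}(p_{a'})\big)\big\|\ge|z_a|-\Big(1+\frac{a'}a\Big)|y_a-y_{a'}| .
\end{equation}

We show first that \eqref{nonres} fails. Taking $a=a_j$ and $a'=0$ in \eqref{l2}, we find
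\[
\big\|z_0+\sigma\big(DH_{\beta_i}(p_{a_j})-DH_{\beta_i}(0)\big)\big\|\ge|z_0|-2|z_{a_j}-z_0|-|y_{a_j}-y_0| .
\]
By Lemma~\ref{kron2}, $DH_{\beta_i}(p_{a_j})-DH_{\beta_i}(0)\perp E(z_0)$ for large $j$. Dividing by $a_j$ and letting $j\to\infty$ yields $D^2H_{\beta_i}(0)z_0\perp E(z_0)$ for all $i$. Since $0\ne z_0\in E(z_0)$, \eqref{nonres} does not hold.

\smallskip
We show next that \eqref{tang} fails for every $r>0$. Let $b=\frac12\min(r,a_0)$. For each integer $j\ge1$, fix a finite partition of $[0,1]^d$ into sets of diameter at most $1/j$. To each $a\in(b,2b)$ attach three objects: the subspace $E(z_a)$, the least $j$ with $\eta(z_a)\ge3/j$, and the element of the $j$-th partition which contains $y_a$. There are countably many possibilities. Hence one of them is shared by all $a$ in a set $J$ of positive outer measure. Let $E$ be the corresponding subspace.

For $a,a'\in J$, \eqref{l2} and Lemma~\ref{kron2} give $DH_{\beta_i}(p_a)-DH_{\beta_i}(p_{a'})\perp E$ for all $i$. In other words, $\Lambda:=D(H|_E)(p_a)$ does not depend on $a\in J$. Since $p_a\in E$, \eqref{l1} reads $H(p_a)=\Lambda p_a$. The set in \eqref{tang} therefore contains $p_a$ for all $a\in J$. Its image under the Lipschitz map $p\mapsto|p|$ contains $J$, so it has positive one-dimensional Hausdorff measure.

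Both \eqref{nonres} and \eqref{tang} fail, contrary to the assumption.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

We need three elementary facts about heights. There is $K=K(d)\ge1$ such that, for all $N\ge2$,
\begin{enumerate}
\item[(a)] there are at most $N^K$ subspaces of height at most $N$;
\item[(b)] if $F=F(\xi,N,\lambda)$, then $|\pi_F\xi|\le N^K\lambda$;
\item[(c)] if $E$ and $F$ have height at most $N$, then $E\cap F$ has height at most $N^K$ and
\[
\dist(q,E\cap F)\le N^K\big(\dist(q,E)+\dist(q,F)\big)\quad\text{for all } q\in\R^d .
\]
\end{enumerate}
The first follows by counting bases. The second follows from Cramer's rule, because the Gram determinant of independent integer vectors is at least $1$. For the third, Cramer's rule shows that the height of $E^\perp$ is bounded by a power of $N$. The same then holds for $F^\perp$, for $E^\perp+F^\perp$ and for $E\cap F=(E^\perp+F^\perp)^\perp$. The inequality is obtained as in (b), using a basis of $E^\perp+F^\perp$ made of short integer vectors of $E^\perp$ and $F^\perp$.

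\smallskip
Fact (a) implies that almost every symmetric matrix is Diophantine. Indeed, for fixed $Q$ and $E$, the set of $t\in\R$ for which the restriction of the form $Q+tI$ to $E$ has an eigenvalue in $[-\ep,\ep]$ has measure at most $2d\ep$. By the Borel-Cantelli lemma, $Q+tI$ satisfies \eqref{dio} with $\tau=K+2$ for almost every $t$, and Fubini's theorem applies.

\smallskip
The next proposition replaces the countability argument of section~\ref{sec:long}.

\begin{proposition}\label{config}
Assume \eqref{dio}. There is $\theta=\theta(d,\tau)\in(0,1)$ such that, for all large $n$, there are no vectors $z_i\in\R^d$, $y_i\in[0,1]^d$ and $\xi_{ij}\in\R^d$, $1\le i,j\le n$, which satisfy, with $q_i:=(1+\frac in)\frac{z_i}{|z_i|}$,
\begin{gather}
n^{-\theta}\le|z_i|\le\sqrt d,\qquad|\xi_{ij}-Q(q_i-q_j)|\le n^{-1/2},\label{k1}\\
\|z_i+\sigma\xi_{ij}\|\ge|z_i|-3|y_i-y_j|-n^{-1}\quad\text{for all } \sigma\in[0,n].\label{k2}
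\end{gather}
\end{proposition}

\begin{proof}
Suppose that such vectors exist. We show that many of the $q_i$ are close to rational subspaces of smaller and smaller dimension. The pigeonholing over scales used below is a familiar tool in quantitative equidistribution; see, for instance, Green and Tao \cite{GT}.

Let $P(h,\alpha,N)$ be the statement that there is a subspace $E$, of dimension at most $h$ and height at most $N$, such that $\dist(q_i,E)\le N^{-\alpha}$ for at least $n/N$ indices $i$.

\smallskip
\emph{Claim.} For each $\alpha\ge1$ there is $\alpha'=\alpha'(\alpha,d,\tau)>1$ with the following property. Let $h\ge1$, let $N$ be large in terms of $\alpha$, $Q$, $c$ and $\tau$, and assume that $n\ge N^{\alpha'}$ and $\min_i|z_i|\ge1/N$. Then $P(h,\alpha',N)$ implies $P(h-1,\alpha,N')$ for some $N'\in[N,N^{\alpha'}]$.

\smallskip
To prove the claim, set
\[
b=4(K+2)(\alpha+1),\qquad N_l=N^{b^l}\ \ (0\le l\le d+1),\qquad\eta=\frac1{N_{d+1}},\qquad\lambda=n^{-1/2}.
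\]
The exponent $\alpha'$ is chosen last. Note that $\lambda\le N^{-\alpha'/2}$, whereas $\eta$ and the $N_l$ are powers of $N$ which do not involve $\alpha'$. Let $E$ and the set of indices $I$ be given by $P(h,\alpha',N)$.

Partition $[0,1]^d$ into at most $C\eta^{-d}$ cells of diameter at most $\eta$. Call $i\in I$ good if the cell of $y_i$ contains $y_j$ for at least $n\eta^{d+1}$ indices $j\in I$. At most $Cn\eta\le n/(2N)$ indices of $I$ are not good, so at least $n/(2N)$ are good.

Fix a good $i$. If $\alpha'$ is large, there is $j\in I$ with $|y_i-y_j|\le\eta$ and $|i-j|\ge n\eta^{d+2}$. Thus
\[
|q_i-q_j|\ge\big||q_i|-|q_j|\big|\ge\eta^{d+2}.
\]
Write $\xi=\xi_{ij}$. Applying \eqref{dio} to $\pi_E(q_i-q_j)$ and using \eqref{k1}, we get, for $\alpha'$ large,
\begin{equation}\label{k3}
|\pi_E\xi|\ge cN^{-\tau}\eta^{d+2}-CN^{-\alpha'}-\lambda>\eta^{-K}\lambda .
\end{equation}

The $d+2$ subspaces $F(\xi,N_l,\lambda)$ are nested. Hence there is $l\le d$ such that
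\[
F:=F(\xi,N_l,\lambda)=F(\xi,N_{l+1},\lambda).
\]
By (b) and \eqref{k3}, $|\pi_F\xi|<|\pi_E\xi|$. Therefore $E\not\subset F$, and $\dim(E\cap F)\le h-1$.

For $\alpha'$ large we have $N_{l+1}^{2d}/\lambda\le n$. Then \eqref{k2} and Lemma~\ref{kron}, used with $N_{l+1}$, give
\[
\dist(z_i,F)^2\le2\sqrt d\,\big(3\eta+n^{-1}+2N_{l+1}^{-1/2}\big)\le CN_l^{-b/2}.
\]
Both $E$ and $F$ have height at most $N_l$, and $q_i$ is a multiple of $z_i$ by a factor at most $2N$. By (c), and again for $\alpha'$ large,
\[
\dist(q_i,E\cap F)\le N_l^K\big(N^{-\alpha'}+CNN_l^{-b/4}\big)\le N_l^{K+2-b/4}=N_l^{-(K+2)\alpha}.
\]

The pair $(l,F)$ depends on $i$. Choosing first the most frequent $l$ and then, by (a), the most frequent $F$, we find a pair shared by at least
\[
\frac{n}{2N(d+1)N_l^K}\ge\frac n{N_l^{K+2}}
\]
good indices. The claim follows with $N'=N_l^{K+2}$, which is at most $N^{\alpha'}$ for large $\alpha'$.

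\smallskip
Now let $\alpha_0=1$, $\alpha_h=\alpha'(\alpha_{h-1},d,\tau)$ for $1\le h\le d$, and $\theta=(\alpha_1\cdots\alpha_d)^{-1}$. The statement $P(d,\alpha_d,n^\theta)$ holds with $E=\R^d$. We apply the claim for $h=d,\dots,1$. This is allowed for large $n$, since at step $h$ we have
\[
n^\theta\le N\le n^{\theta\alpha_{h+1}\cdots\alpha_d},
\]
and hence $N^{\alpha_h}\le n$. We arrive at $P(0,1,N)$ for some $N>1$, which is impossible because $|q_i|\ge1$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{rate}]
Let $\theta$ be as in Proposition~\ref{config}, and let the integer $n$ be large in terms of $H$ and $L$. We prove that
\begin{equation}\label{r1}
\max_{[0,T]}\zeta-\min_{[0,T]}\zeta\ge n^{35}\qquad\text{implies}\qquad\osc u(\cdot,T)\le2Ln^{-\theta}.
\end{equation}
Since $\osc u_0\le L\sqrt d$, this gives \eqref{rateeq} with $\gamma=\theta/35$.

\smallskip
Suppose that \eqref{r1} fails. Replacing $(H,\zeta)$ by $(-H,-\zeta)$ if necessary, we may assume that $\zeta$ attains its minimum $\underline\zeta$ over $[0,T]$ at a time $t_*$ and its maximum at a later time. Let $R=n^5$. For $k=1,\dots,n^{30}$, take the first time $t_1>t_*$ at which $\zeta=\underline\zeta+kR$, and the last time $t_0<t_1$ at which $\zeta=\underline\zeta+(k-1)R$. These $n^{30}$ intervals $[t_0,t_1]\subset[0,T]$ do not overlap, and on each of them the range of $\zeta(t_1)-\zeta$ is exactly $[0,R]$.

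Let $a_i=\frac1n(1+\frac in)$ for $1\le i\le n$. Each $\mu(a_i,\cdot)$ is nonincreasing, with values in $[0,L\sqrt d]$. Hence, on one of the intervals,
\[
\sum_{i=1}^n\big[\mu(a_i,t_0)-\mu(a_i,t_1)\big]\le L\sqrt d\,n^{-29}\le\delta:=n^{-28}.
\]
Let $(x_i,y_i)$ attain $\mu(a_i,t_1)$, with $y_i\in[0,1]^d$, and set $z_i=x_i-y_i$. As before, $|z_i|\le\sqrt d$ and $L|z_i|\ge\osc u(\cdot,T)-a_i\sqrt d$. Thus $|z_i|\ge n^{-\theta}\ge a_i$. It follows that $(a_i,x_i,y_i)$ is $\delta$-extremal on $[t,t_1]$ for every $t\in[t_0,t_1]$, with slope $p_i=q_i/n$.

Since $\delta\le\delta_R$, Proposition~\ref{two} applies for every $s\in[0,R]$, and $R^2\sqrt\delta=n^{-4}$. From \eqref{ell} with $s=R$ we get $|\ell_1(p_i)|\le Cn^{-5}$. Next we use \eqref{avoid} with $s=n\sigma$ and $\sigma\in[0,n]$, and divide by $a_i\ge1/n$. With $\xi_{ij}:=n(DH(p_i)-DH(p_j))$, this gives
\[
\|z_i+\sigma\xi_{ij}\|\ge|z_i|-3|y_i-y_j|-Cn^{-2}.
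\]
Finally, $H\in C^3$ implies $|\xi_{ij}-Q(q_i-q_j)|\le C/n$. Hence \eqref{k1} and \eqref{k2} hold, in contradiction with Proposition~\ref{config}.
\end{proof}

\section{The two-dimensional case}\label{sec:plane}

For a scalar Hamiltonian, let $S^\pm(t)$ be the solution operators of $u_t=\pm H(Du)$ on $C(\T^2)$. Theorem~\ref{plane} follows from a deterministic statement in which both are used.

\begin{proposition}\label{word}
Let $d=2$ and $m=1$. Assume \eqref{dc}, \eqref{nd} and $H(p)=o(|p|)$ as $p\to0$. For every nonconstant $v\in C(\T^2)$ there is a finite composition $S$ of operators $S^\pm(t)$ such that $\osc Sv<\osc v$.
\end{proposition}

We isolate first a simple observation. For a connected open set $U\subset\T^2$, let $\Gamma(U)\subset\Z^2$ be the group of the homotopy classes in $\T^2$ of the loops contained in $U$. As usual, $D^\pm f$ are the super- and subdifferential of $f$.

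\begin{lemma}\label{loop}
Let $f\in C(\T^2)$, let $O$ be an open set containing $A=\{f=\max f\}$, and let $U$ be a component of $O$ which meets $A$. Then every sufficiently small $p\perp\Gamma(U)$ belongs to $D^+f(x)$ for some $x$.
\end{lemma}

\begin{proof}
For $p\perp\Gamma(U)$, the form $p\cdot dx$ has a primitive $g_p$ in $U$, which we choose linear in $p$. The set $A\cap U$ is compact, so it has a compact neighborhood $W\subset U$, and $f<\max f$ on $\partial W$. For small $p$, the maximum of $f-g_p$ over $W$ is attained at an interior point.
\end{proof}

\begin{proof}[The proof of Proposition~\ref{word}]
Call a function \emph{rigid} if no composition lowers its oscillation or, equivalently, if all compositions preserve its maximum and its minimum. Suppose that $v$ is rigid and that $c^+=\max v>c^-=\min v$.

Let $\Omega\subset C(\T^2)$ be the set of limit points of $S^+(t)v$ as $t\to\infty$. It is nonempty and compact, it consists of rigid functions with extreme values $c^\pm$, and $S^+(t)\Omega=\Omega$. A surjective $1$-Lipschitz map of a compact metric space is an isometry. Therefore, as in Dafermos and Slemrod \cite{DS}, each $S^+(t)$ is an isometry of $\Omega$.

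\smallskip
\emph{Step 1. The sets $A^\pm=\{w=c^\pm\}$ do not depend on $w\in\Omega$.}
We treat $A^+$, the other case being the same. Suppose that $w\le c^+$ and $w(x_0)<c^+$. There is a smooth $\chi\ge0$ with $\chi(x_0)=1$ such that $w\le c^+-\ep\chi$ for all small $\ep>0$. By comparison,
\[
S^+(t)w(x_0)\le c^+-\ep+t\max\{|H(p)|:\ |p|\le\ep\|D\chi\|_\infty\}.
\]
Since $H(p)=o(|p|)$, the right side is less than $c^+$ for small $\ep$. Thus
\begin{equation}\label{p1}
S^+(t)w(x_0)=c^+\qquad\text{implies}\qquad w(x_0)=c^+ .
\end{equation}

Let $w,w'\in\Omega$. There are $t_n,\tau_n\ge0$ with $S^+(t_n)v\to w'$ and $S^+(t_n+\tau_n)v\to w$, and hence $S^+(\tau_n)w'\to w$. Write $w=S^+(\tau_n)w_n$ with $w_n\in\Omega$. Then
\[
\|w_n-w'\|_\infty=\|w-S^+(\tau_n)w'\|_\infty\to0.
\]
If $w(x_0)=c^+$, then $w_n(x_0)=c^+$ by \eqref{p1}, and so $w'(x_0)=c^+$.

\smallskip
\emph{Step 2. Reduction to the case that $H$ has a sign near the origin.}
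The functions $\overline w=\max_{w\in\Omega}w$ and $\underline w=\min_{w\in\Omega}w$ are continuous. By Step 1, $A^+$ is the set of maximum points of $\overline w$, and $A^-$ is the set of minimum points of $\underline w$. For every $t$ we have $\overline w=\max_{w\in\Omega}S^+(t)w$, so $\overline w$ is a time independent subsolution of $u_t=H(Du)$. Similarly, $\underline w$ is a supersolution. That is,
\begin{equation}\label{p2}
H\ge0\ \text{ on }\ D^+\overline w(x)\qquad\text{and}\qquad H\le0\ \text{ on }\ D^-\underline w(x)\qquad\text{for all } x.
\end{equation}

Choose disjoint open sets $O^\pm\supset A^\pm$ such that every component of $O^\pm$ meets $A^\pm$. Suppose that there are components $U^\pm$ of $O^\pm$ with $\Gamma(U^+)\ne\{0\}$ and $\Gamma(U^-)\ne\{0\}$. Disjoint loops on $\T^2$ have intersection number zero, so their classes are parallel. Hence some $k\in\Z^2\setminus\{0\}$ is orthogonal to both groups. Lemma~\ref{loop}, applied to $\overline w$ and $-\underline w$, and \eqref{p2} give $H(sk)=0$ for small $|s|$. This contradicts \eqref{nd}.

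Replacing $v$ by $-v$ and $H(p)$ by $-H(-p)$ if necessary, we may therefore assume that $\Gamma(U)=\{0\}$ for every component $U$ of $O^+$. Lemma~\ref{loop} and \eqref{p2} then show that $H\ge0$ in a ball $\{|p|\le r\}$.

\smallskip
\emph{Step 3. Reversing the path.}
Fix $w\in\Omega$ and a smooth $\chi:\T^2\to[0,1]$ which vanishes near $A^+$ and equals $1$ outside $O^+$. For small $\ep>0$, the function $f=c^+-\ep\chi$ satisfies $f\ge w$ and $|Df|\le r$. It is thus a supersolution of $u_t=-H(Du)$. Consequently $S^-(t)f$ decreases, as $t\to\infty$, uniformly to a time independent solution $f_\infty\le f$ of this equation. In particular, $H\le0$ on $D^+f_\infty(x)$ for all $x$.

Since $S^-(t)f\ge S^-(t)w$ and $w$ is rigid, $\max f_\infty=c^+$. Since $f_\infty\le f$, the maximum points of $f_\infty$ lie in $O^+$. Lemma~\ref{loop} now gives $H\le0$ near $0$. Hence $H$ vanishes near $0$, which contradicts \eqref{nd}.
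\end{proof}

\begin{proof}[The proof of Theorem~\ref{plane}]
The necessity of \eqref{nd} was shown in the introduction. Assume \eqref{nd}. Replacing $u$ by $u(x-\sum_i\zeta^i(t)DH^i(0),t)$, we may suppose that $DH(0)=0$.

For each $k\in\Z^2\setminus\{0\}$ there are $s_j\to0$ with $H(s_jk)\ne0$. Choose $\beta\in\R^m$ which is orthogonal to none of these countably many vectors. Then $H_\beta$ satisfies the assumptions of Proposition~\ref{word}. Therefore, for every nonconstant $v\in C(\T^2)$, some piecewise linear path $[0,1]\to\R\beta$ strictly lowers the oscillation of $v$. By Theorem~\ref{wp}, the oscillation drops by a fixed positive amount for all data near $v$ and all paths near this one.

\smallskip
We conclude with a support argument, as in \cite{GGLS}. Fix $u_0$ and $\omega>0$. For all paths and all times, $u(\cdot,t)$ stays in a fixed compact set $\mathcal K\subset C(\T^2)$. We cover $\{v\in\mathcal K:\osc v\ge\omega\}$ by finitely many of the neighborhoods just found. Brownian motion has independent increments, and Wiener measure has full support. Hence there is $\ep>0$ such that, for all integers $n\ge0$,
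\[
\mathbb E\big[\osc u(\cdot,n)-\osc u(\cdot,n+1)\big]\ge\ep\,\mathbb P\big(\osc u(\cdot,n)\ge\omega\big).
\]
The left side is summable in $n$ and $\omega$ is arbitrary, so $\osc u(\cdot,t)\to0$ almost surely. Using a countable dense set of initial data and the contraction property, we obtain a single event of probability one on which this holds for all $u_0$.
\end{proof}

\section{The counterexamples}\label{sec:ex}

Both examples start from the fact that, for constants $n_j$ and $b_j$ and any set $J$ of indices different from $i$,
\begin{equation}\label{ridge}
f(x)=\sum_{j\in J}\frac{(x_j-n_j)^2}{2(x_i+b_j)}\qquad\text{solves}\qquad G_i(Df)=0
\end{equation}
wherever the denominators do not vanish. Such a function is not periodic in $x_i$. We make it periodic at the cost of a jump, and arrange that near the jump it lies above another function of the same kind. For $r\in\R$, we write $\|r\|=\dist(r,\Z)$, and $\{r\}\in[0,1)$ is the fractional part of $r$.

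\begin{proof}[The proof of Theorem~\ref{counter}]
The restriction of $G_i$ to a line has degree one if the line is parallel to $e_i$, and degree two otherwise. Hence both Hamiltonians have degree at least five on every line.

\smallskip
(i) We use functions of $(x_1,x_2,x_3)$ only, so we may take $d=3$. With indices modulo $3$ and $\ep=1/200$, let
\[
\psi_i(x):=\frac{\|x_{i+1}\|^2}{2(\{x_i\}+3)}+\frac{\|x_{i+2}\|^2}{2(\{x_i\}+1)}\qquad\text{and}\qquad\psi:=\min(\psi_1,\psi_2,\psi_3,\ep).
\]
We claim that
\begin{equation}\label{e1}
\psi\in C(\T^3)\qquad\text{and}\qquad H=0\ \text{ on }\ D^-\psi(x)\ \text{ for all } x.
\end{equation}
Since $0\le\psi\le\frac12\|x\|^2$, at the points of $\Z^3$ the function $\psi$ is differentiable, with zero gradient. Next,
\[
\psi_i\ge\tfrac18\|x_{i+1}\|^2+\tfrac14\|x_{i+2}\|^2\qquad\text{and}\qquad\psi_{i+1}\le\tfrac16\|x_{i+2}\|^2+\tfrac12\|x_i\|^2,
\]
so that
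\[
\psi_i-\psi_{i+1}\ge\tfrac1{12}\big(\|x_{i+1}\|^2+\|x_{i+2}\|^2\big)-\tfrac12\|x_i\|^2 .
\]

Let $\bar x\notin\Z^3$. If $\bar x_i\in\Z$, then $\psi_i>\psi_{i+1}$ near $\bar x$, and $\psi_i$ can be omitted from the minimum there. The remaining $\psi_i$ are continuous near $\bar x$, and so is $\psi$.

If $\psi(\bar x)=\ep$, then $\bar x$ is a maximum point and $D^-\psi(\bar x)\subset\{0\}$. Otherwise $\psi(\bar x)=\psi_i(\bar x)$ for some $i$ with $\bar x_i\notin\Z$. In $\psi_i$, replace each $\|x_j\|$ by $|x_j-n_j|$, where $n_j$ is an integer nearest to $\bar x_j$. Near $\bar x$ this gives a function $f$ of the form \eqref{ridge} which touches $\psi$ from above at $\bar x$. Hence $D^-\psi(\bar x)\subset\{Df(\bar x)\}\subset\{G_i=0\}$, and \eqref{e1} is proved.

\smallskip
Let $x^*=(\frac12,\frac12,\frac12)$ and $\phi(x):=\ep-\psi(x^*-x)$. Since $D^+\phi(x)=D^-\psi(x^*-x)$, the Hamiltonian also vanishes on $D^+\phi$. Therefore, for every $C^1$ path and whatever the sign of $\dot\zeta$, the function $\phi$ is a subsolution and $\psi$ is a supersolution of $u_t=H(Du)\dot\zeta$.

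If $\psi(x)<\ep$, then $\|x_j\|<1/5$ for at least two indices $j$. If $\phi(x)>0$, then $\|x_j\|>3/10$ for at least two indices. As there are only three indices, the sets $\{\psi<\ep\}$ and $\{\phi>0\}$ have disjoint closures. Choose a smooth $u_0:\T^3\to[0,\ep]$ equal to $0$ on the first set and to $\ep$ on the second. Then $\phi\le u_0\le\psi$.

By comparison, $\phi\le u(\cdot,t)\le\psi$ for all $C^1$ paths and, by Theorem~\ref{wp}, for all continuous paths. Since $\phi(0)=\psi(0)=0$ and $\phi(x^*)=\psi(x^*)=\ep$, we have $u(0,t)=0$ and $u(x^*,t)=\ep$ for all $t\ge0$.

\smallskip
(ii) Let
\[
\psi(x):=\min\Big(\frac{\|x_2\|^2}{2(\{x_1\}+1)},\ \frac{\|x_1\|^2}{2(\{x_2\}+1)}\Big).
\]
Since $0\le\psi\le\frac12\min(\|x_1\|,\|x_2\|)^2$, the function $\psi$ is differentiable, with zero gradient, wherever one of the coordinates is an integer. At any other point it is continuous and, as in (i), it is touched from above by a function of the form \eqref{ridge}. Hence $\psi\in C(\T^2)$ and $H=0$ on $D^-\psi$.

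Since $H\ge0$ everywhere, the inequality $0\le H(p)$ required on $D^+\psi$ holds as well. Thus $\psi$ is a nonconstant, time independent solution of $u_t=H(Du)$, and $-\psi(-x)$ is one of $u_t=-H(Du)$.
\end{proof}

\end{document}
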